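\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{result}{Result}

\begin{document}
\sloppy

\begin{center}
\LARGE{{\bf Exact Generalised Uncertainty Relations \\ without Modified Commutators}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Smeared-space models were introduced to obtain the generalised, extended and extended generalised uncertainty principles (GUP, EUP and EGUP) while keeping canonical commutators.
They do so only to first order in a Taylor expansion, and beyond that order they violate all three.
We remove this approximation.
We construct a smeared space in which the EGUP is the exact and optimal uncertainty relation for the relative position and momentum of any two bodies, elementary or composite, in every state.
The Heisenberg algebra holds with an unrescaled $\hbar$, and Galilean relativity and the universality of free fall are exact.
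The deformation parameters are $\alpha=2\tau/(\hbar\mu)$ and $\eta=2\mu\omega/\hbar$, where $\mu$ is the reduced mass and $\tau$, $\omega$ are universal constants.
We also prove a converse, without any assumption on the commutators.
In every smeared space that obeys Galilean relativity, the attainable position and velocity spreads are the same for all pairs of particles, up to bounded corrections.
This forces the mass dependence just stated whenever the EGUP is optimal.
It also excludes every relation that grows faster than the GUP, and shows that the GUP requires a fluctuation of time shared by all bodies.
\end{abstract}

\noindent{\bf Keywords}: generalised uncertainty principle, extended uncertainty principle, smeared space, Galilean relativity, minimum length, soccer ball problem

\tableofcontents

\section{Introduction}\label{Sec.1}

Gedanken experiments that combine gravity with quantum measurement \cite{Maggiore,Adler,Scardigli,Bolen,Bambi} lead to the extended generalised uncertainty principle (EGUP),
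\begin{equation}\label{EGUP}
\Delta X\,\Delta P\geq\frac{\hbar}{2}\left[1+\alpha(\Delta P)^2+\eta(\Delta X)^2\right] .
\end{equation}
The GUP is the case $\eta=0$ and the EUP is the case $\alpha=0$.
We take $\alpha,\eta\geq0$ and $\hbar^2\alpha\eta<1$, since (\ref{EGUP}) has no solutions if $\hbar^2\alpha\eta\geq1$.
The customary values are
\begin{equation}\label{custom}
\alpha=2\alpha_0G/(\hbar c^3)\, ,\qquad \eta=2\eta_0\Lambda\, ,
\end{equation}
with $\alpha_0$, $\eta_0$ of order one.
We will use the Planck and de Sitter scales $l_{\rm Pl}=\sqrt{\hbar G/c^3}$, $m_{\rm Pl}=\hbar/(cl_{\rm Pl})$, $l_{\rm dS}=\sqrt{3/\Lambda}$ and $m_{\rm dS}=\hbar/(cl_{\rm dS})$.

The standard route to (\ref{EGUP}) is to deform the Heisenberg algebra \cite{KMM,Abdelkhalek}.
Lake and Watcharapasorn \cite{LW} raised six objections to it.
These concern the equivalence principle, Lorentz invariance, composite bodies, the frame dependence of the minimum length, the classical nature of the background, and modified phase space volumes.
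They advocated the smeared-space model \cite{Lake2019} instead.
There the geometry has its own quantum state, the commutator is $i(\hbar+\beta)$ for a small constant $\beta$, and
\begin{equation}\label{additive}
(\Delta X)^2=(\Delta x)^2+\sigma^2\, ,\qquad (\Delta P)^2=(\Delta p)^2+\tilde\sigma^2\, ,
\end{equation}
where lower case letters denote canonical variables.
A first-order expansion of (\ref{additive}) has the form (\ref{EGUP}), but the inequality itself fails.
For narrow Gaussians $\Delta X\to\sigma$ while $\Delta P\to\infty$, whereas the GUP demands $\Delta X\geq\hbar\alpha\Delta P/2$.
Wide Gaussians violate the EUP in the same way.
Related work on unsharp measurements \cite{LakePOVM} and quantum reference frames \cite{LakeMiller,Loveridge,LakeErlangen} also adds variances, and has the same limitation.

Deformed algebras give the inequality exactly, but at the cost of the symmetry.
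Bosso {\it et al.}\ \cite{Bosso} showed that, in one dimension, their usual Hamiltonians admit no relativity principle, and constructed alternatives with deformed boosts.
Tkachuk \cite{Tkachuk}, building on \cite{Quesne}, recovered universal free fall by taking $\alpha\propto m^{-2}$.
We know of no earlier model that combines the exact relation (\ref{EGUP}) with canonical commutators and undeformed Galilean relativity.

The first step towards one is to choose the right variables.
If boosting a body left its position statistics unchanged, a mixture of two oppositely boosted packets would have arbitrarily large $\Delta P$ at fixed $\Delta X$.
We therefore apply (\ref{EGUP}) to the relative position and momentum of two bodies.
These are what a laboratory measures, and the one-particle form corresponds to a very heavy second body.
For smeared spaces that obey Galilean relativity, we prove that:
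\begin{enumerate}
\item all pairs of particles have the same position--velocity uncertainty relation, up to bounded corrections,
\item if the EGUP is optimal for each pair, then $\alpha\propto1/\mu$ and $\eta\propto\mu$, where $\mu$ is the reduced mass,
\item no uncertainty relation grows faster than the GUP,
\item the GUP requires a fluctuation of time common to all bodies,
\item there is an explicit model, with canonical commutators, in which the EGUP is exact and optimal for all bodies and all their composites.
\end{enumerate}
The first four statements are derived in Sec.~\ref{Sec.2} and assessed in Sec.~\ref{Sec.3}.
The model is given in Sec.~\ref{Sec.4}, which can be read directly after Sec.~\ref{Sec.2.1}.
Sec.~\ref{Sec.5} contains our conclusions.

\section{Problems with mass-independent uncertainty relations}\label{Sec.2}

\subsection{Smeared spaces with a relativity principle}\label{Sec.2.1}

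Consider $N\geq2$ spinless particles, with masses $m_I$, Hilbert spaces $\mathcal H_I=L^2(\mathbb R^3)$, and canonical operators ${\bf x}_I$ and ${\bf v}_I={\bf p}_I/m_I$.
A translation ${\bf y}$ and a boost ${\bf w}$, written together as $z=({\bf y},{\bf w})\in\mathbb R^6$, act by
\begin{equation}
W_I(z)=\exp\left[\tfrac{i}{\hbar}(m_I{\bf w}\cdot{\bf x}_I-{\bf y}\cdot{\bf p}_I)\right] .
\end{equation}
Thus $W_I^\dagger{\bf x}_IW_I={\bf x}_I+{\bf y}$ and $W_I^\dagger{\bf v}_IW_I={\bf v}_I+{\bf w}$.
We fix a unit vector ${\bf e}$ and use light type for components along it, so that $w={\bf e}\cdot{\bf w}$.

The geometry has a Hilbert space $\mathcal K$ and a normalised state $g$.
As in \cite{LW}, physical states have the form $\rho\otimes|g\rangle\langle g|$.
The matter state $\rho$ may be mixed or entangled, and is required only to have finite second moments of the canonical variables.
The measured position and velocity, $X_I$ and $V_I=P_I/m_I$, are subject to three assumptions.
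\begin{enumerate}
\item[A1.] {\it Separability.} $X_I$ and $V_I$ are symmetric operators on $\mathcal H_I\otimes\mathcal K$. Their domains contain $\psi\otimes g$ for every Schwartz function $\psi$.
\item[A2.] {\it Relativity.} There is a strongly continuous unitary representation $u$ of $\mathbb R^6$ on $\mathcal K$ with $u(z)g=g$. The differences $X_I-X_J$ and $V_I-V_J$ commute with $W_I(z)\otimes W_J(z)\otimes u(z)$ on the vectors $\psi\otimes\psi'\otimes g$, for Schwartz $\psi,\psi'$.
\item[A3.] {\it Calibration.} $\langle g|X_I|g\rangle=x_I$ and $\langle g|V_I|g\rangle=v_I$.
\end{enumerate}
A2 says that empty space has no preferred frame and that relative quantities are the same for all inertial observers.
Nothing is assumed about commutators, and the operators may depend nonlinearly on ${\bf x}_I$, ${\bf v}_I$ and the geometry.
The model (\ref{additive}), with centred noise, satisfies A1--A3 with $u=1$.

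Let $\mathcal I$ and $\mathcal J$ be disjoint groups of particles, with total masses $M_{\mathcal I}$ and $M_{\mathcal J}$.
Put $f_I=m_I/M_{\mathcal I}$ on $\mathcal I$, $f_I=-m_I/M_{\mathcal J}$ on $\mathcal J$, and $f_I=0$ elsewhere.
The relative coordinates of the two centres of mass are
\begin{equation}\label{relative}
R=\sum_If_IX_I\, ,\quad V=\sum_If_IV_I\, ,\quad P=\mu V\, ,\quad \frac1\mu=\sum_I\frac{f_I^2}{m_I}=\frac1{M_{\mathcal I}}+\frac1{M_{\mathcal J}}\, .
\end{equation}
We write $\mathcal U_{\mathcal{IJ}}$ for the set of values $(\Delta R,\Delta V)$ attained by physical states, and $\mathcal U_{IJ}$ when both groups are single particles.
In these variables the EGUP reads
\begin{equation}\label{velocity}
\Delta R\,\Delta V\geq h+\tau(\Delta V)^2+\omega(\Delta R)^2\, ,\qquad
h=\frac{\hbar}{2\mu}\, ,\quad\tau=\frac{\hbar\alpha\mu}{2}\, ,\quad\omega=\frac{\hbar\eta}{2\mu}\, ,
\end{equation}
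with $4\tau\omega=\hbar^2\alpha\eta<1$.
We call it {\it optimal} if it holds in all states and its boundary curve lies in the closure of the attainable set.
Distances in $\mathbb R^6$ and in the $(\Delta R,\Delta V)$ plane refer to any fixed choice of units.

\subsection{The uncertainty relation is the same for all particles}\label{Sec.2.2}

\begin{result}\label{R1}
Assume A1 and A2. There is a single set $\mathcal U_*\subset\mathbb R^2$ with the following properties.
\begin{enumerate}
\item[(i)] For any two particles, every point of $\mathcal U_{IJ}$ lies within a bounded distance of $\mathcal U_*$.
\item[(ii)] For any two groups, every point of $\mathcal U_*$ lies within a bounded distance of $\mathcal U_{\mathcal{IJ}}$.
\end{enumerate}
The bounds may depend on the particles, but not on the point.
\end{result}

The proof extracts one vector-valued function from A2, and shows that it controls every state up to a bounded error.
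Cocycles of this kind are familiar from Holevo's work on covariant dynamical semigroups \cite{Holevo}.
We treat $X_I$; the argument for $V_I$ is identical.
The closed graph, kernel and mean ergodic theorems are used in their standard forms \cite{RS}.

\paragraph{A common cocycle.}
Define $n_I\psi=X_I(\psi\otimes g)$.
Since $X_I$ is closable, the closed graph theorem makes $n_I$ continuous on Schwartz space.
Set $Y_I(z)=n_IW_I(z)-(W_I(z)\otimes u(z))n_I$.
With the tensor factors in matching order, A2 states that
\begin{equation}
Y_I(z)\psi\otimes W_J(z)\psi'=W_I(z)\psi\otimes Y_J(z)\psi'\, .
\end{equation}
Contracting with $W_J(z)\psi'$ gives $Y_I(z)\psi=W_I(z)\psi\otimes\gamma(z)$, for a vector $\gamma(z)\in\mathcal K$ that is independent of $\psi$.
Substituting back shows that the same vector serves for $J$.
Hence, for every particle,
\begin{equation}\label{covariance}
n_IW_I(z)\psi=(W_I(z)\otimes u(z))\,n_I\psi+W_I(z)\psi\otimes\gamma(z)\, .
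\end{equation}
This formula shows that $\gamma$ is continuous.
Since $W_I(z)W_I(z')$ is a phase times $W_I(z+z')$, applying it twice gives
\begin{equation}\label{cocycle}
\gamma(z+z')=\gamma(z)+u(z)\gamma(z')\, ,\qquad\gamma(0)=0\, .
\end{equation}
It follows that, for positive integers $j$ and some constant $C$,
\begin{equation}\label{growth}
\|\gamma(z)-\gamma(z')\|=\|\gamma(z-z')\|\, ,\quad\|\gamma(jz)\|\leq j\|\gamma(z)\|\, ,\quad\|\gamma(z)\|\leq C(1+|z|)\, .
\end{equation}

We write $\gamma_X$ and $\gamma_V$ for the cocycles of position and velocity.
For a probability measure $\pi$ on $\mathbb R^6$ with finite second moments, define
\begin{equation}\label{classical}
S_X(\pi)=\min_{\lambda\in\mathbb R}\left(\int\|\gamma_X(z)-\lambda g\|^2\,{\rm d}\pi(z)\right)^{1/2} ,
\end{equation}
and similarly $S_V(\pi)$.
The set $\mathcal U_*$ consists of all pairs $(S_X(\pi),S_V(\pi))$.

\paragraph{The remainder is bounded.}
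Let $\phi_I$ be a normalised Gaussian.
The coherent state transform
\begin{equation}
(\mathcal B_I\psi)(z)=\left(\frac{m_I}{2\pi\hbar}\right)^{3/2}\langle W_I(z)\phi_I|\psi\rangle
\end{equation}
is an isometry into $L^2(\mathbb R^6)$ \cite{Folland}.
It obeys $(\mathcal B_IW_I(z_0)\psi)(z)=e^{i\vartheta}(\mathcal B_I\psi)(z-z_0)$, where $\vartheta$ depends on $z$ and $z_0$ but not on $\psi$.
The second moments of $|\mathcal B_I\psi|^2$ are those of ${\bf x}_I$ and ${\bf v}_I$, plus constants.
By (\ref{growth}), the map
\begin{equation}\label{remainder}
(E_I\psi)(z)=\big((\mathcal B_I\otimes1)n_I\psi\big)(z)-\gamma(z)(\mathcal B_I\psi)(z)
\end{equation}
is therefore continuous from Schwartz space to $L^2(\mathbb R^6;\mathcal K)$.
Using (\ref{covariance}) and $\gamma(z)-\gamma(z_0)=u(z_0)\gamma(z-z_0)$, we find
\begin{equation}
(E_IW_I(z_0)\psi)(z)=e^{i\vartheta}u(z_0)(E_I\psi)(z-z_0)\, .
\end{equation}
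So the form $\langle E_I\psi|E_I\psi'\rangle$ is invariant under all $W_I(z_0)$.
Its distributional kernel $k({\bf x},{\bf x}')$ obeys $({\bf x}-{\bf x}')k=0$, by boost invariance, and $(\nabla+\nabla')k=0$, by translation invariance.
Hence $k$ is a constant multiple of $\delta^3({\bf x}-{\bf x}')$, and
\begin{equation}\label{bounded}
\|E_I\psi\|=C_I\|\psi\|
\end{equation}
for a finite constant $C_I$.
Equations (\ref{remainder}) and (\ref{bounded}) also extend $n_I$, by closure, to all vectors with finite second moments, including those entangled with other systems.

\paragraph{Proof of (i).}
Let $\Psi$ purify $\rho$, so that $\Delta R=\min_\lambda\|(X_I-X_J-\lambda)\Psi\otimes g\|$.
Put $F=(\mathcal B_I\otimes\mathcal B_J)\Psi$, a function of $(z_I,z_J)$ with values in the remaining tensor factors.
By (\ref{remainder}) and (\ref{bounded}), the isometry $\mathcal B_I\otimes\mathcal B_J$ sends $(X_I-X_J-\lambda)\Psi\otimes g$ to
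\begin{equation}
F\otimes\left[\gamma(z_I)-\gamma(z_J)-\lambda g\right]=F\otimes u(z_J)\left[\gamma(z_I-z_J)-\lambda g\right] ,
\end{equation}
up to an error of norm at most $C_I+C_J$.
Let $\pi$ be the law of $z_I-z_J$ under the probability density $\|F\|^2$.
Minimising over $\lambda$ gives $|\Delta R-S_X(\pi)|\leq C_I+C_J$.
The same $\pi$ works for $\Delta V$, which proves (i).

\paragraph{Proof of (ii).}
Let $\Psi_z$ be the product state in which each particle of $\mathcal I$ is in $W_I(z)\phi_I$ and every other particle is in $\phi_I$.
The weights $f_I$ on $\mathcal I$ sum to one, so (\ref{covariance}) gives
\begin{equation}
\|R(\Psi_z\otimes g)-\Psi_z\otimes\gamma(z)\|\leq C'=\sum_I|f_I|\,\|n_I\phi_I\|\, .
\end{equation}
Given $\pi$, take $\rho=\int|\Psi_z\rangle\langle\Psi_z|\,{\rm d}\pi(z)$.
Minkowski's inequality gives $|\Delta R-S_X(\pi)|\leq C'$, and likewise for $\Delta V$. \qed

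\subsection{The EGUP parameters must depend on the mass}\label{Sec.2.3}

Bounded corrections do not change asymptotic slopes.
By Result~\ref{R1}, the numbers
\begin{equation}\label{slopes}
T=\liminf_{\Delta V\to\infty}\frac{\Delta R}{\Delta V}\, ,\qquad\Omega=\liminf_{\Delta R\to\infty}\frac{\Delta V}{\Delta R}
\end{equation}
are the same whether they are computed in $\mathcal U_*$ or in any $\mathcal U_{IJ}$.

\begin{result}\label{R2}
Assume A1 and A2. Suppose that each pair of particles obeys an optimal EGUP, with parameters $\alpha_{IJ}$, $\eta_{IJ}$ and reduced mass $\mu_{IJ}$. Then there are constants $\tau$ and $\omega$, common to all pairs, such that
\begin{equation}\label{scaling}
\alpha_{IJ}=\frac{2\tau}{\hbar\mu_{IJ}}\, ,\qquad\eta_{IJ}=\frac{2\mu_{IJ}\,\omega}{\hbar}\, .
\end{equation}
\end{result}

To prove this, write the EGUP of one pair in the form (\ref{velocity}), and put $\varrho=\Delta R/\Delta V$.
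Then $\varrho-\tau-\omega\varrho^2\geq h/(\Delta V)^2$.
So $\varrho$ exceeds the smallest root of the left-hand side, and tends to that root along one end of the boundary curve, where $\Delta V\to\infty$.
The same argument applies with $R$ and $V$ exchanged, giving
\begin{equation}
T=\frac{2\tau}{1+\sqrt{1-4\tau\omega}}\, ,\qquad\Omega=\frac{2\omega}{1+\sqrt{1-4\tau\omega}}\, .
\end{equation}
These invert to $\tau=T/(1+T\Omega)$ and $\omega=\Omega/(1+T\Omega)$, which do not depend on the pair. \qed

\subsection{No relation grows faster than the GUP}\label{Sec.2.4}

\begin{result}\label{R3}
Assume A1--A3. Then $T$ is finite, and the following hold.
\begin{enumerate}
\item[(i)] Any two groups have states with $\Delta V\to\infty$ and $\Delta R\leq(T+o(1))\Delta V$. Hence no bound on $\Delta R$ that is superlinear in $\Delta P$, and no maximum value of $\Delta P$, is possible. If the GUP holds for the two groups, optimally or not, then $\alpha\leq2T/(\hbar\mu)$.
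\item[(ii)] Suppose also that the velocity noise is bounded, meaning that $\psi\mapsto(V_I-v_I)(\psi\otimes g)$ is a bounded map. Then, for any two particles,
\begin{equation}\label{dichotomy}
\inf\{\Delta R:\Delta V\geq s\}=Ts+O(1)\qquad(s\to\infty)\, .
\end{equation}
\end{enumerate}
\end{result}

Contracting (\ref{covariance}) with $g$ and using A3 gives
\begin{equation}\label{means}
\langle g|\gamma_X(z)\rangle=y\, ,\qquad\langle g|\gamma_V(z)\rangle=w\, .
\end{equation}
Let $\pi$ give equal weight to the two points $\pm z_s$, where $z_s=(0,s{\bf e})$.
Then $S_V(\pi)\geq s$ by (\ref{means}), and $S_X(\pi)\leq\|\gamma_X(z_s)\|$ by (\ref{growth}).
Therefore
\begin{equation}\label{Tbound}
T\leq\liminf_{s\to\infty}\|\gamma_X(z_s)\|/s<\infty\, .
\end{equation}
Part (i) now follows from Result~\ref{R1}(ii), since the GUP implies $\Delta R\geq(\hbar\alpha\mu/2)\Delta V$.

For (ii), bounded velocity noise and (\ref{covariance}) make $\gamma_V(z)-wg$ bounded.
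So $S_V(\pi)$ differs from the standard deviation $S_0(\pi)$ of $w$ by at most a constant.
Put $T'=\inf_{w\neq0}\|\gamma_X(z)\|/|w|$.
Allowing any vector in place of $\lambda g$ in (\ref{classical}) can only lower the minimum, so
\begin{equation}
S_X(\pi)^2\geq\frac12\iint\|\gamma_X(z-z')\|^2\,{\rm d}\pi(z)\,{\rm d}\pi(z')\geq T'^2S_0(\pi)^2\, .
\end{equation}
For the reverse bound, fix $z$ with $w\neq0$ and an integer $j\geq s/|w|$.
Give each of $\pm jz$ the weight $s^2/(2j^2w^2)$ and put the remaining weight at the origin.
Then $S_0=s$ and, by (\ref{growth}), $S_X\leq s\|\gamma_X(z)\|/|w|$.
Thus the infimum of $S_X$ at $S_0=s$ is exactly $T's$.
Result~\ref{R1} gives (\ref{dichotomy}) with slope $T'$, and hence $T'=T$. \qed

Part (i) excludes the exponential and maximal-momentum relations of \cite{Nouicer,Pedram} from this class of theories.
Part (ii) leaves only two behaviours at high momentum: the flat one of (\ref{additive}) and the linear one of the GUP.

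\subsection{Smearing space alone is not enough}\label{Sec.2.5}

\begin{result}\label{R4}
Assume A1--A3 and $T>0$. There is a $u$-invariant vector $L\in\mathcal K$, orthogonal to $g$ and with $\|L\|\geq T$, such that for every particle and every Schwartz $\psi$,
\begin{equation}\label{jitter}
X_I\big(W_I(z_s)\psi\otimes g\big)=s\,W_I(z_s)\psi\otimes L+o(s)\qquad(s\to\infty)\, .
\end{equation}
\end{result}

Let $\Pi$ project onto the vectors fixed by $u(z_1)$, and put $L=\Pi\gamma_X(z_1)$.
By (\ref{cocycle}), $\gamma_X(z_j)=\sum_{k=0}^{j-1}u(z_1)^k\gamma_X(z_1)$, so the mean ergodic theorem gives $\gamma_X(z_j)/j\to L$.
By (\ref{growth}), the limit also holds for non-integer $s$.
Equation (\ref{jitter}) then follows from (\ref{covariance}), orthogonality from (\ref{means}), and $\|L\|\geq T$ from (\ref{Tbound}).
Finally, (\ref{cocycle}) gives
$\gamma_X(z_1)+u(z_1)\gamma_X(z)=\gamma_X(z)+u(z)\gamma_X(z_1)$.
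Applying $\Pi$, which commutes with every $u(z)$, yields $u(z)L=L$. \qed

According to (\ref{jitter}), a fast particle is displaced by its velocity multiplied by a fluctuating time.
This time has zero mean and is the same for all particles.
If the position noise is bounded, as in (\ref{additive}), then $L=0$, and no choice of smearing function can produce the exact GUP.

\section{Defect or prediction?}\label{Sec.3}

Before constructing a model, we consider whether the constraints above are acceptable.
\begin{enumerate}
\item {\it The minimum length depends on the mass.}
By Result~\ref{R2}, what can be universal is a time and a rate.
This matches the equivalence principle, since the geometry then responds to a body's velocity and position and not to its mass.
A Planck-length GUP can still hold over a bounded range of masses, but Result~\ref{R3} forbids it for arbitrarily heavy bodies.

\item {\it The scaling differs from that of deformed algebras.}
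The law $\alpha\propto m^{-2}$ of \cite{Quesne,Tkachuk} would make the slope $\hbar\alpha\mu/2$ depend on the body.
There is no conflict, because those models do not have ordinary boosts.
The pattern (\ref{scaling}) resembles the one proposed for noncommutative phase space in \cite{Gnatenko}.
Here it is derived as a necessary condition.

\item {\it The spread in position depends on relative motion.}
The mixing argument of Sec.~\ref{Sec.1} shows that this cannot be avoided.
It singles out no frame, because all inertial observers agree on relative velocities.

\item {\it The assumptions have a definite scope.}
They do not cover deformed boosts \cite{Bosso}, state-dependent geometries, or position operators that depend on other particles.
Our exclusions do not apply to such theories.
\end{enumerate}

\section{Deriving the exact GUP, EUP and EGUP with canonical commutators}\label{Sec.4}

Result~\ref{R4} suggests letting the time at which positions are read fluctuate.
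We add two further fluctuations, a velocity proportional to distance and a dilation.
These three linear maps are generated by the $SL(2,\mathbb R)$ part of the Schr\"odinger group \cite{Niederer}.
Velocity-dependent noise from metric fluctuations has been linked to the GUP heuristically, for example in \cite{Camacho}.
What follows is an exact construction.

Fix $\tau,\omega\geq0$ with $4\tau\omega<1$, and define
\begin{equation}\label{constants}
\nu=\frac1{\sqrt{1-4\tau\omega}}\, ,\quad a=\sqrt{\frac{\nu(\nu+1)}2}\, ,\quad b=\frac{\tau\nu^2}a\, ,\quad d=\frac{\omega\nu^2}a\, ,\quad\kappa=\sqrt{a^2-1}\, .
\end{equation}
Then $bd=\nu(\nu-1)/2$, so that
\begin{equation}\label{identities}
a^2-bd=\nu\, ,\qquad a^2+bd=\nu^2\, ,\qquad\kappa^2-bd=\nu-1\geq0\, .
\end{equation}

The geometry consists of two qubits, shared by all particles, and one three-dimensional oscillator per particle.
Let $\epsilon_1$ and $\epsilon_2$ be the Pauli $z$ operators of the qubits.
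Let ${\bf q}_I$, ${\bf k}_I$ be the oscillator variables, with $[q_I^i,k_J^j]=i\delta_{IJ}\delta^{ij}$.
In the state $g$, each qubit is in an equal superposition of $\epsilon=\pm1$.
Each oscillator is in its ground state, with $\langle q^2\rangle=\langle k^2\rangle=1/2$ and $\langle qk+kq\rangle=0$.
The measured position and velocity are
\begin{align}
{\bf X}_I&=(1+\kappa\epsilon_1)\,{\bf x}_I+b\,\epsilon_2\,{\bf v}_I+\boldsymbol\xi_I\, ,\label{X}\\
{\bf V}_I&=(1-\kappa\epsilon_1)\,{\bf v}_I-d\,\epsilon_2\,{\bf x}_I+\boldsymbol\chi_I\, ,\label{V}
\end{align}
where
\begin{equation}
\boldsymbol\xi_I=\nu\sqrt{\frac{2\hbar\tau}{m_I}}\,{\bf q}_I\, ,\quad
\boldsymbol\chi_I=\nu\sqrt{\frac{2\hbar\omega}{m_I}}\,({\bf k}_I\sin\theta+{\bf q}_I\cos\theta)\, ,\quad
\sin\theta=\frac1\nu\sqrt{\frac{\nu-1}{\nu+1}}\, .
\end{equation}
The additive terms play the role of the smearing in \cite{Lake2019,LW}.
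The terms containing $\epsilon_1$ and $\epsilon_2$ are the new ingredient.
For the pure GUP, $\omega=0$, the model is simply ${\bf X}_I={\bf x}_I+\tau\epsilon_2{\bf v}_I+\boldsymbol\xi_I$ and ${\bf P}_I={\bf p}_I$.

\begin{result}\label{R5}
The model (\ref{X})--(\ref{V}) satisfies A1--A3, and ${\bf P}_I=m_I{\bf V}_I$ obeys
\begin{equation}\label{CCR}
[X_I^i,P_J^j]=i\hbar\,\delta_{IJ}\delta^{ij}\, ,\qquad[X_I^i,X_J^j]=[P_I^i,P_J^j]=0\, .
\end{equation}
For any two groups of particles and any direction, the attainable values of $(\Delta R,\Delta P)$ are precisely the positive solutions of
\begin{equation}\label{exact}
\Delta R\,\Delta P\geq\frac\hbar2+\frac\tau\mu(\Delta P)^2+\mu\omega(\Delta R)^2\, .
\end{equation}
There are pure Gaussian states that give equality for all pairs of groups and all directions at once.
\end{result}

\paragraph{The algebra and the symmetry.}
Since $2\nu^2\sqrt{\tau\omega}=\nu\sqrt{\nu^2-1}$, the additive terms obey
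\begin{equation}\label{beta}
[\xi_I,m_I\chi_I]=i\beta\, ,\qquad\beta=(\nu-1)\hbar\, .
\end{equation}
The other terms contribute $i\hbar(1-\kappa^2+bd)=i\hbar(2-\nu)$ to $[X_I,P_I]$, and the sum is $i\hbar$.
Operators belonging to different particles or different Cartesian directions commute, which gives (\ref{CCR}).

A1 and A3 are immediate.
Under a common translation and boost, ${\bf X}_I$ shifts by $(1+\kappa\epsilon_1){\bf y}+b\epsilon_2{\bf w}$ and ${\bf V}_I$ shifts by $(1-\kappa\epsilon_1){\bf w}-d\epsilon_2{\bf y}$.
Neither shift depends on $I$, so A2 holds with $u=1$.
Under rotations of the particles and oscillators, $g$ is invariant and both operators are vectors.

\paragraph{The variances.}
Put $r=\sum_If_Ix_I$ and $v=\sum_If_Iv_I$, with means $\bar r$ and $\bar v$.
Then $[r,v]=2ih$, where $h=\hbar/(2\mu)$, and so $\Delta r\,\Delta v\geq h$.
The additive terms have variances $\sum_If_I^2\nu^2\hbar\tau/m_I=2abh$ and $\sum_If_I^2\nu^2\hbar\omega/m_I=2adh$.
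All cross terms vanish in the state $g$, and $\langle(1\pm\kappa\epsilon_1)^2\rangle=a^2$.
Hence, for every $\rho$,
\begin{align}
(\Delta R)^2&=a^2(\Delta r)^2+b^2(\Delta v)^2+2abh+\kappa^2\bar r^2+b^2\bar v^2\, ,\\
(\Delta V)^2&=d^2(\Delta r)^2+a^2(\Delta v)^2+2adh+d^2\bar r^2+\kappa^2\bar v^2\, .
\end{align}

The means can be absorbed.
By (\ref{identities}), $\zeta=a^2\kappa^2-b^2d^2$ is non-negative and $a^4-b^2d^2=\nu^3$.
Define
\begin{equation}
A=(\Delta r)^2+\frac{\zeta\bar r^2+b^2\bar v^2}{\nu^3}\, ,\qquad B=(\Delta v)^2+\frac{d^2\bar r^2+\zeta\bar v^2}{\nu^3}\, .
\end{equation}
Using $a^2\zeta+b^2d^2=\kappa^2\nu^3$ and $a^2+\zeta=\nu^3$, we obtain
\begin{equation}\label{AB}
(\Delta R)^2=a^2A+b^2B+2abh\, ,\qquad(\Delta V)^2=d^2A+a^2B+2adh\, ,\qquad AB\geq h^2\, .
\end{equation}
The dilation term is what makes $\zeta\geq0$, and so extends the argument to states with arbitrary means.

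\paragraph{The inequality.}
Introduce $s=(a\Delta R-b\Delta V)/\nu$ and $t=(a\Delta V-d\Delta R)/\nu$.
Then
\begin{equation}\label{st}
\Delta R=as+bt\, ,\qquad\Delta V=ds+at\, ,\qquad st=\Delta R\,\Delta V-\tau(\Delta V)^2-\omega(\Delta R)^2\, .
\end{equation}
So (\ref{exact}) is equivalent to $st\geq h$.
From (\ref{AB}), $a^2(\Delta R)^2-b^2(\Delta V)^2=\nu^3A+2ab\nu h>0$, which gives $s>0$.
In the same way $t>0$.

The two equations in (\ref{AB}) are linear in $A$ and $B$, with determinant $\nu^3$.
Since $a^2\tau+b^2\omega=ab$ and $d^2\tau+a^2\omega=ad$, their unique solution is
\begin{equation}\label{key}
A=s^2+2\tau(st-h)\, ,\qquad B=t^2+2\omega(st-h)\, .
\end{equation}
If $st<h$, then $0<A\leq s^2$ and $0<B\leq t^2$, so that $AB<h^2$.
This contradicts (\ref{AB}), and (\ref{exact}) follows.

\paragraph{Optimality.}
Let positive numbers $\Delta R$, $\Delta V$ satisfy $st\geq h$, and define $A$ and $B$ by (\ref{key}).
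Then $A,B>0$ and $AB\geq h^2$.
Prepare each particle in a centred isotropic state with
\begin{equation}
(\Delta x_I)^2=\mu A/m_I\, ,\qquad(\Delta v_I)^2=\mu B/m_I\, .
\end{equation}
Because $\Delta x_I\Delta v_I\geq\hbar/(2m_I)$, a Gaussian with a suitable quadratic phase has these spreads.
The product state has $(\Delta r)^2=A$ and $(\Delta v)^2=B$, so it attains the given point.

If $st=h$, then $AB=h^2$.
For any other two groups, with reduced mass $\mu'$, the same state has $A'=\mu A/\mu'$ and $B'=\mu B/\mu'$.
Thus $A'B'=(\hbar/2\mu')^2$, and (\ref{key}) forces equality for them too. \qed

\paragraph{Scales.}
Equation (\ref{AB}) gives $(\Delta R)^2\geq4abh$.
For $\tau>0$ the minimum length is therefore
\begin{equation}
(\Delta R)_{\min}=\nu\sqrt{2\hbar\tau/\mu}\, ,
\end{equation}
which has the form of the Salecker--Wigner bound \cite{Salecker} for a fixed time $\tau$.
For any one value of $\mu$, the constants $\tau$ and $\omega$ can be chosen to make (\ref{EGUP}) optimal with the customary parameters (\ref{custom}).

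Alternatively, take $\tau=\alpha_0l_{\rm Pl}/c$ and $\omega=3\eta_0c/l_{\rm dS}$.
Then $\tau/\mu\geq\alpha_0G/c^3$ for $\mu\leq m_{\rm Pl}$, and $\mu\omega\geq\eta_0\hbar\Lambda$ for $\mu\geq m_{\rm dS}$.
So the EGUP of \cite{LW}, with its mass-independent constants, holds as an exact (though not optimal) inequality throughout
\begin{equation}
m_{\rm dS}\leq\mu\leq m_{\rm Pl}\, .
\end{equation}
For this choice, (\ref{beta}) gives $\beta\simeq6\alpha_0\eta_0(l_{\rm Pl}/l_{\rm dS})\hbar$.
This is comparable to the second action scale of \cite{LW}.

\paragraph{The six objections.}
As in \cite{LakePOVM}, we let the canonical Hamiltonian act on the matter alone.
It preserves the form $\rho\otimes|g\rangle\langle g|$, so (\ref{exact}) holds at every time at which the second moments are finite.
The objections of \cite{LW} then stand as follows.
\begin{enumerate}
\item {\it Equivalence principle.}
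Suppose the interactions depend on relative positions.
A uniform field of acceleration ${\bf a}$ multiplies the evolution operator by a phase and by $\bigotimes_IW_I({\bf a}t^2/2,{\bf a}t)$, where $t$ is now the time.
All mean positions acquire the same acceleration, and all relative observables are unaffected.

\item {\it Relativity.}
The Galilei group is undeformed, so the objection that the symmetry is already broken at low velocity does not arise.
We have not constructed a Lorentz-invariant extension.

\item {\it Soccer ball problem.}
Momenta add linearly.
Equation (\ref{exact}) holds for composites with the same $\tau$ and $\omega$, whatever their composition, internal motion or entanglement.
No rigid-body approximation is made.

\item {\it Frame dependence.}
The operators $R$ and $P$ are invariant under translations and boosts, so their whole distributions are the same in every such frame.

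\item {\it Quantum background.}
The geometry has its own Hilbert space and is in a superposition.
For $\tau\omega>0$, its variables $\xi_I$ and $\chi_I$ do not commute.

\item {\it Phase space volumes.}
On each joint eigenspace of $\epsilon_1$ and $\epsilon_2$, the operators in (\ref{CCR}) are real linear combinations of canonical ones, and so satisfy the Weyl relations.
Cartesian position and momentum representations both exist, with ordinary Lebesgue measure.
\end{enumerate}

\section{Discussion}\label{Sec.5}

Lake and Watcharapasorn argued that generalised uncertainty relations do not require modified commutators.
Their example established this to first order.
Result~\ref{R5} establishes it exactly, over the whole allowed range of the EGUP parameters and for any number of particles.
One consequence is that a null test of commutator deformations, of the kind proposed in \cite{Pikovski}, does not by itself bound the parameters in (\ref{EGUP}).

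Results~\ref{R1}--\ref{R4} show that the main features of the model are forced.
Under A1--A3, an optimal EGUP must have the mass dependence (\ref{scaling}), its growth is the fastest possible, and its GUP term requires a common fluctuation of time.
Together with Result~\ref{R5}, this settles which assignments of EGUP parameters to pairs of particles can be optimal in such a theory.
They are exactly those of the form (\ref{scaling}), with $4\tau\omega<1$.

The model shares two limitations with its predecessor.
It is non-relativistic, and the geometry has no dynamics of its own, so it must be postulated that each measurement begins with the geometry in the state $g$.
The values of $\tau$ and $\omega$ are also inputs.
Deriving them from a theory of gravity, and finding the Poincar\'e-invariant counterpart of Result~\ref{R1}, remain open problems.

\begin{thebibliography}{99}

\bibitem{Maggiore} M.~Maggiore, {\it A generalized uncertainty principle in quantum gravity}, Phys. Lett. B {\bf 304}, 65 (1993).

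\bibitem{Adler} R.~J.~Adler and D.~I.~Santiago, {\it On gravity and the uncertainty principle}, Mod. Phys. Lett. A {\bf 14}, 1371 (1999).

\bibitem{Scardigli} F.~Scardigli, {\it Generalized uncertainty principle in quantum gravity from micro-black hole gedanken experiment}, Phys. Lett. B {\bf 452}, 39 (1999).

\bibitem{Bolen} B.~Bolen and M.~Cavaglia, {\it (Anti-)de Sitter black hole thermodynamics and the generalized uncertainty principle}, Gen. Rel. Grav. {\bf 37}, 1255 (2005).

\bibitem{Bambi} C.~Bambi and F.~R.~Urban, {\it Natural extension of the generalised uncertainty principle}, Class. Quant. Grav. {\bf 25}, 095006 (2008).

\bibitem{KMM} A.~Kempf, G.~Mangano and R.~B.~Mann, {\it Hilbert space representation of the minimal length uncertainty relation}, Phys. Rev. D {\bf 52}, 1108 (1995).

\bibitem{Abdelkhalek} K.~Abdelkhalek, W.~Chemissany, L.~Fiedler, G.~Mangano and R.~Schwonnek, {\it Optimal uncertainty relations in a modified Heisenberg algebra}, arXiv:1607.00081.

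\bibitem{LW} M.~J.~Lake and A.~Watcharapasorn, {\it Problems with modified commutators}, Front. Astron. Space Sci. {\bf 10}, 1118647 (2023), arXiv:2302.08122.

\bibitem{Lake2019} M.~J.~Lake, M.~Miller, R.~F.~Ganardi, Z.~Liu, S.-D.~Liang and T.~Paterek, {\it Generalised uncertainty relations from superpositions of geometries}, Class. Quant. Grav. {\bf 36}, 155012 (2019).

\bibitem{LakePOVM} M.~J.~Lake, M.~Miller, R.~Ganardi and T.~Paterek, {\it Generalised uncertainty relations from finite-accuracy measurements}, Front. Astron. Space Sci. {\bf 10}, 1087724 (2023).

\bibitem{LakeMiller} M.~J.~Lake and M.~Miller, {\it Quantum reference frames, revisited}, arXiv:2312.03811.

\bibitem{Loveridge} M.~Jorquera Riera and L.~Loveridge, {\it Uncertainty relations relative to phase-space quantum reference frames}, arXiv:2411.08589.

\bibitem{LakeErlangen} M.~J.~Lake, {\it Towards a quantum Erlangen program}, arXiv:2609.09167.

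\bibitem{Bosso} P.~Bosso, G.~Fabiano, D.~Frattulillo and F.~Wagner, {\it The fate of Galilean relativity in minimal-length theories}, arXiv:2307.12109.

\bibitem{Tkachuk} V.~M.~Tkachuk, {\it Deformed Heisenberg algebra with minimal length and equivalence principle}, Phys. Rev. A {\bf 86}, 062112 (2012), arXiv:1301.1891.

\bibitem{Quesne} C.~Quesne and V.~M.~Tkachuk, {\it Composite system in deformed space with minimal length}, Phys. Rev. A {\bf 81}, 012106 (2010).

\bibitem{Holevo} A.~S.~Holevo, {\it Covariant quantum Markovian evolutions}, J. Math. Phys. {\bf 37}, 1812 (1996).

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press (1980).

\bibitem{Folland} G.~B.~Folland, {\it Harmonic Analysis in Phase Space}, Princeton University Press (1989).

\bibitem{Nouicer} K.~Nouicer, {\it Quantum-corrected black hole thermodynamics to all orders in the Planck length}, Phys. Lett. B {\bf 646}, 63 (2007).

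\bibitem{Pedram} P.~Pedram, {\it A higher order GUP with minimal length uncertainty and maximal momentum}, Phys. Lett. B {\bf 714}, 317 (2012).

\bibitem{Gnatenko} Kh.~P.~Gnatenko and V.~M.~Tkachuk, {\it Weak equivalence principle in noncommutative phase space and the parameters of noncommutativity}, Phys. Lett. A {\bf 381}, 2463 (2017).

\bibitem{Niederer} U.~Niederer, {\it The maximal kinematical invariance group of the free Schr\"odinger equation}, Helv. Phys. Acta {\bf 45}, 802 (1972).

\bibitem{Camacho} A.~Camacho, {\it Generalized uncertainty principle and deformed dispersion relation induced by nonconformal metric fluctuations}, arXiv:gr-qc/0206006.

\bibitem{Salecker} H.~Salecker and E.~P.~Wigner, {\it Quantum limitations of the measurement of space-time distances}, Phys. Rev. {\bf 109}, 571 (1958).

\bibitem{Pikovski} I.~Pikovski, M.~R.~Vanner, M.~Aspelmeyer, M.~S.~Kim and \v{C}.~Brukner, {\it Probing Planck-scale physics with quantum optics}, Nature Phys. {\bf 8}, 393 (2012).

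\end{thebibliography}
\end{document}
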